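# Laplace tails and big jumps across the exponential threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous time random walk with jump density proportional to $\exp(-|z|^\beta)$ has nearly exponential (Laplace) tails when $\beta>1$, and obeys the big jump principle when $\beta<1$. Existing asymptotic descriptions keep $\beta$ fixed and deteriorate as $\beta\to1$. For exponential waiting times we prove a two-term formula for the propagator whose relative error vanishes uniformly in position, time and $\beta$, on both sides of $\beta=1$. The saddle point description survives below $\beta=1$, up to a first-order transition that we locate explicitly. At finite time, the usual big jump formula holds only when $(1-\beta)\ln x\to\infty$. For general waiting times we obtain the scaling function that joins the two kinds of tail.

## 1 Introduction

In 1774 Laplace proposed that the probability of an error falls exponentially with its size [1]. The Gaussian law soon displaced this proposal, but particle tracking has brought it back: displacements in many soft and glassy materials have exponential tails [2,3].

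Chaudhuri, Berthier and Kob [3] explained such tails with the continuous time random walk (CTRW). Barkai and Burov [4] showed that they are generic when the jump density decays faster than exponentially. Hamdi, Burov and Barkai [5] studied exponential waiting times and jump densities proportional to $\exp(-|z|^\beta)$. They derived a saddle point formula for $\beta>1$, with a Lambert-function form for $1<\beta<4$, and used the big jump principle (BJP) [6] for $\beta<1$. They observed that both the Lambert form and the BJP converge slowly near $\beta=1$. The point $\beta=1$ itself was studied by Singh and Burov [7].

Each side has its own literature. For $\beta>1$, Refs. [8,9] treat other waiting times, and the tail accuracy of saddle point approximations for a fixed light-tailed law is classical [10,11]. For fixed $\beta<1$, Nagaev [12] found the transition from collective fluctuations to one big jump in long sums; see also [13–16]. Recently Bassanoni and Hamdi [17] developed an asymptotic series around the BJP, and Burov [18] an expansion around a Gaussian background.

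All these works hold $\beta$ fixed. They do not determine which mechanism acts at a given large distance when $\beta$ is close to 1.

Here we answer that question. We first prove a formula that is uniform across $\beta=1$. We then use it to locate the transition and to find the ranges of validity of the two approximations in [5]. Finally we treat general waiting times. The method of truncating and then tilting the jumps comes from the heavy-tail literature [12,19]. To our knowledge, the uniformity in $\beta$ and the scaling laws near $\beta=1$ are new.

## 2 Model

A walker starts at the origin. Its waiting times are independent with density $\psi$, and its jumps are independent with density

$$f(z)=c_\beta e^{-|z|^\beta},\qquad c_\beta=\frac1{2\Gamma(1+1/\beta)}. \tag{1}$$

If $Q_t(n)$ is the probability of $n$ jumps by time $t$, the propagator is

$$P(x,t)=\sum_{n\ge1}Q_t(n)f^{*n}(x),\qquad x>0. \tag{2}$$

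The unit-variance propagator of [5] is $\alpha P(\alpha x,t)$, with $\alpha^2=\Gamma(3/\beta)/\Gamma(1/\beta)$. Until Sec. 6 we take $\psi(\tau)=e^{-\tau}$, so that $Q_t(n)=e^{-t}t^n/n!$.

Fix $0<\beta_0<1<\beta_1$ and $t_0>0$. Throughout, $\beta_0\le\beta\le\beta_1$, $t\ge t_0$ and $\epsilon=1-\beta$. Positive constants $c,C$ do not depend on $x$, $t$ or $\beta$. The sign $\sim$ means that the ratio tends to 1, and $\asymp$ that it lies between two such constants. We prove uniform limits along arbitrary parameter sequences, passing to subsequences when convenient.

### 2.1 CTRW Propagator

For $\beta<1$ the moment generating function diverges. However, the tilted weight $e^{uz}f(z)$ decreases on $z>0$ until it reaches a minimum at $z=y(u)$, where

$$y(u)=(\beta/u)^{1/\epsilon},\qquad\text{or equivalently}\qquad u(y)=\beta y^{-\epsilon}.$$

We cut the weight there. For $\beta\ge1$ we put $y(u)=\infty$, with $u<1$ if $\beta=1$. Define

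$$m_k(u)=\int_{-\infty}^{y(u)}z^ke^{uz}f(z)\,dz. \tag{3}$$

The *Laplace term* is

$$P_L=\frac{\exp\{t[m_0(u_0)-1]-u_0x\}}{\sqrt{2\pi t\,m_2(u_0)}}, \tag{4}$$

where $u_0$ is the smallest positive root of $tm_1(u)=x$. For $\beta>1$ this is the saddle point formula of [5].

For $\beta<1$, let

$$B(y)=\epsilon y^\beta,\qquad \kappa(y)=\beta\epsilon y^{-1-\epsilon}\,t\,m_2(u(y)).$$

The *dressed big jump term* is

$$P_J=t f(y_1)\,\frac{\exp\{t[m_0(u_1)-1]-u_1(x-y_1)\}}{\sqrt{1-\kappa(y_1)}}, \tag{5}$$

where $y_1$ is the largest root of $y+tm_1(u(y))=x$, and $u_1=u(y_1)$.

Finally, let $y_c$ be the smallest $y$ such that $B(y)\ge3$ and $\kappa\le\beta/2$ on $[y,\infty)$. Set

$$x_c=y_c+tm_1(u(y_c)). \tag{6}$$

**Theorem 1.** *Fix any sufficiently small $\gamma>0$. As $x+t\to\infty$, uniformly in $x>0$, $t\ge t_0$ and $\beta\in[\beta_0,\beta_1]$,*

$$P(x,t)\sim\begin{cases}P_L, & \beta\ge1,\ \text{ or }\ \beta<1\text{ and }x\le x_c-\gamma y_c,\\ P_L+P_J, & \beta<1\text{ and }|x-x_c|\le\gamma y_c,\\ P_J, & \beta<1\text{ and }x\ge x_c+\gamma y_c.\end{cases} \tag{7}$$

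*The required roots exist once $x+t$ is large.*

This covers both the tails at finite time and the whole packet at long time. The proof occupies the next two sections.

## 3 Large Deviations $\beta\ge1$

### 3.1 A Local Limit Theorem

**Lemma 1.** *Consider a sum of independent copies of $Z$, whose number is Poisson with mean $N\to\infty$. Put $M=\langle Z^2\rangle$ and $\Delta^2=\operatorname{Var}Z$. Suppose that $Z$ has density at most $C/\Delta$, that $\langle|Z|^3\rangle\le CM^{3/2}$, and that $M/\Delta^2\le\sqrt N$. Then the density $q$ of the sum, with its atom at zero removed, satisfies*

$$\sup_z\left|\sqrt{2\pi NM}\,q(z)-e^{-(z-N\langle Z\rangle)^2/2NM}\right|\to0 .$$

*Proof.* The characteristic function $\phi$ of $Z$ obeys the standard bound [20]

$$1-|\phi(k)|\ge c\min(k^2\Delta^2,1).$$

To see this, write the left side as $\langle1-\cos(kZ-\vartheta)\rangle$ for a suitable phase $\vartheta$. The interval $|Z-\langle Z\rangle|\le2\Delta$ has probability at least $3/4$. Within it, the set where $kZ-\vartheta$ is within $d\le1$ of $2\pi\mathbb Z$ has length at most $Cd(\Delta+1/|k|)$. For $d=c\min(|k|\Delta,1)$ this set has probability at most $1/4$, which gives the bound.

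The one-jump term contributes at most $CNe^{-N}/\Delta$ to $q$. The terms with two or more jumps have Fourier transform $e^{-N}(e^{N\phi}-1-N\phi)$. We invert it in two ranges, separated at $|k|=c_1/\sqrt M$ with $c_1$ small.

In the lower range,

$$N(\phi-1-ik\langle Z\rangle)=-\tfrac12NMk^2+O(NM^{3/2}|k|^3).$$

Dominated convergence gives the Gaussian, and the subtracted terms are exponentially small in $N$.

In the upper range, the modulus of the transform is at most $N^2|\phi|^2e^{-c\sqrt N}$, and $\int|\phi|^2dk\le C/\Delta$ by Plancherel's theorem. After multiplication by $\sqrt{NM}$, this contribution and the one-jump term both vanish. ∎

### 3.2 The Saddle Point

Let $\beta\ge1$. Since $m_1$ increases from 0 to infinity, $u_0$ exists. Tilting Eq. (2) gives

$$P(x,t)=e^{t[m_0(u_0)-1]-u_0x}q(x).$$

Here $q$ describes a Poisson sum with $N=tm_0(u_0)$, jump density $e^{u_0z}f(z)/m_0$, mean $x$, and $NM=tm_2(u_0)$. It remains to check the hypotheses of Lemma 1.

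The tilted jump density is log-concave. Hence its maximum $f_{\max}$ is $\asymp1/\Delta$, its third absolute central moment is at most $C\Delta^3$, and its mode $z_0\ge0$ lies within $C\Delta$ of its mean [21]. The first two hypotheses follow.

Put $H=u_0z_0-z_0^\beta=(\beta-1)z_0^\beta$, so that $f_{\max}=c_\beta e^H/m_0$. Concavity gives $u_0z-z^\beta\ge Hz/z_0$ on $[0,z_0]$. Integrating the density over this interval yields

$$z_0f_{\max}\le1+H,\qquad m_0\ge c_\beta z_0e^H/(1+H).$$

We have $m_0\ge1$, and $z_0\ge1$ whenever $H\ge\beta_1$. Thus $1+H\le C\ln(em_0)$, and therefore

$$\sqrt M/\Delta\le C\ln(em_0),\qquad \Delta\le Cm_0.$$

Now $m_0\le N/t_0$, $t\le N$ and $x\le N\sqrt M$. So $x+t\to\infty$ forces $N\to\infty$, and $M/\Delta^2\le C\ln^2N$. Lemma 1 applies and proves Theorem 1 for $\beta\ge1$.

### 3.3 Slow Convergence of the Lambert Form

Let $\eta=\beta-1\downarrow0$, with $2\eta^2x/t\to\zeta\in(0,\infty)$. Substitute $u=\eta^{-\eta}(1+\eta a)$ and $z=\rho/\eta$. Then

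$$uz-z^\beta=\eta^{-\eta}\left[a\rho-\rho\,\frac{\rho^\eta-1}{\eta}\right].$$

Since $(\rho^\eta-1)/\eta\ge\ln\rho$, dominated convergence gives, locally uniformly in $a$,

$$m_k(u)\sim\tfrac12\eta^{-k-1}G^{(k)}(a),\qquad G(a)=\int_0^\infty e^{a\rho}\rho^{-\rho}\,d\rho .$$

The function $G'$ increases from 0 to infinity, so the saddle point converges to the root of $G'(a)=\zeta$. Theorem 1 yields

$$\ln P(x,t)=-\eta^{-\eta}x-\frac t{2\eta}\Big\{\max_a\,[a\zeta-G(a)]+o(1)\Big\}. \tag{8}$$

The Lambert form in [5] evaluates $m_0$ by Laplace's method. In these variables that amounts to replacing $G$ by its large-$a$ asymptotics. The step therefore requires $x/t\gg(\beta-1)^{-2}$, which accounts for the slow convergence reported there at $\beta=1.1$.

## 4 Big Jump Principle $\beta<1$

### 4.1 Tilted Jumps

Given $y>0$, put $u=u(y)$ and $w(z)=z^\beta-uz$. On $[0,y]$ the function $w$ is concave and increases from 0 to $B(y)$. Writing $w(z)=z^\beta[1-\beta(z/y)^\epsilon]$ shows that

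$$w(z)\ge\epsilon z^\beta,\qquad w(z)\ge\epsilon uz\ln(y/z),\qquad 0<z\le y. \tag{9}$$

The first inequality gives $|m_k(u)|\le C\epsilon^{-C}$ for $k\le2$. It also gives $m_1(0+)=0$, by dominated convergence. In particular $\kappa(y)\to0$ as $y\to\infty$, so $y_c$ exists.

**Lemma 2.** *Suppose $B=B(y)\ge3$, and define $\ell\in(0,y)$ by $w(\ell)=1$. Then:*

*(a) $\ell\ge1$, $B\le y/\ell\le eB^{2/\beta}$, and $w(z)\ge(z/e\ell)^{\beta/2}$ on $[\ell,y]$.*

*(b) $\int_{-\infty}^R|z|^ke^{uz}f(z)\,dz\asymp\ell^{k+1}$ for $\ell\le R\le y$ and $0\le k\le3$.*

*(c) $\kappa(y)\le Ct\ell/B$. If $\kappa(y)\le1$, then $t$, $1/\epsilon$ and $y$ are at most $B^C$.*

*Proof.* We have $\ell\ge1$ because $w(z)\le z^\beta$, and $y/\ell\ge B$ by concavity. For $z\le y/e$, put $\rho=(z/y)^\epsilon\le1/(1+\epsilon)$. Then

$$\frac{zw'(z)}{w(z)}=\frac{\beta(1-\rho)}{1-\beta\rho}\ge\frac\beta2 .$$

Integrate this from $\ell$, and use monotonicity on $[y/e,y]$. This gives the lower bound on $w$, and setting $z=y$ completes (a).

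Part (b) follows from (a), since $0\le w\le1$ on $[0,\ell]$ and the negative half-line contributes $O(1)$.

By (b), $\kappa\asymp t\ell B(\ell/y)^2$. Part (a) then gives the first claim in (c), and also $t\ell\le B^C$ when $\kappa\le1$. The remaining bounds follow from $t\ge t_0$, $\ell\ge1$, (a), and $1/\epsilon=y^\beta/B$. ∎

### 4.2 Separating Small and Big Jumps

We choose a reference length $Y$ as follows.

- If $B(y_c)\to\infty$, take $Y=y_c$. Then $\kappa(Y)=\beta/2$.
- If $B(y_c)$ stays bounded, Lemma 2 shows that $t$, $1/\epsilon$, $y_c$ and $x_c$ stay bounded. Hence $x\to\infty$, and we take $Y=\sqrt x$.

From now on $B=B(Y)$. In both cases $B\to\infty$, $\kappa(Y)\le\beta/2$, and $t,1/\epsilon,Y\le B^C$. We call a quantity *negligible* if it is smaller than every power of $1/B$. Put

$$K=9/\beta_0,\qquad \delta=e^{-2K},\qquad R=\delta Y,\qquad U=u(Y),\qquad v_+=U(1+K\epsilon).$$

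The substitution $z=Y\rho$ shows that $\int_R^\infty z^ke^{-c\epsilon z^\beta}dz$ is negligible for fixed $c$ and $k$.

**At most one big jump.** Let $p$ be the law of the displacement restricted to trajectories with no jump above $R$, and let $g=f\,1_{(R,\infty)}$. For $z\ge z'>0$, concavity gives

$$z^\beta+z'^\beta-(z+z')^\beta\ge(2-2^\beta)z'^\beta\ge\epsilon z'^\beta .$$

Hence $g*g\le\Omega g$, where $\Omega=2c_\beta\int_R^\infty e^{-\epsilon z^\beta}dz$, and $t\Omega$ is negligible. Since $P=p+\sum_{k\ge1}t^kg^{*k}*p/k!$, we obtain

$$P(x,t)=p(x)+(1+o(1))J(x),\qquad J=t\,g*p. \tag{10}$$

**The small jumps.** For $0\le v\le v_+$ define

$$\Lambda(v)=t\int_{-\infty}^Re^{vz}f(z)\,dz-t.$$

In this range $y(v)\ge e^{-K}Y\ge R$. By Eq. (9), the functions $\Lambda,\Lambda',\Lambda''$ differ negligibly from $t(m_0-1),tm_1,tm_2$, uniformly in $v$.

Put $\sigma^2=tm_2(U)$. The condition $\kappa(Y)\le\beta/2$ reads

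$$2\epsilon\sigma^2\le Y^{1+\epsilon},\qquad\text{with equality when }Y=y_c. \tag{11}$$

We claim that

$$\Lambda''(v)\sim\sigma^2\ \text{ for }|v-U|\le K\epsilon U,\qquad \bar\sigma^2:=\sup_{[0,v_+]}\Lambda''\sim\sigma^2. \tag{12}$$

Take $w$ and $\ell$ at $y=Y$. For $0<z\le R$, Eq. (9) gives

$$|v-U|z\le Kw(z)/\ln(Y/z)\le w(z)/2.$$

At $z=\ell\rho$ with $\rho$ fixed, $\ln(Y/z)\to\infty$. By Lemma 2(a) and dominated convergence, changing $U$ to $v$ alters the integral over $(0,R]$ by $o(\ell^3)$. The integral over $z<0$ changes by $O(|v-U|)$, and $|v-U|\le K/\ln B$. This proves the first claim.

For the second, the range $|z|\le R$ contributes $2t\int_0^Rz^2\cosh(vz)f(z)\,dz$ to $\Lambda''$. This increases with $v$, and the remainder is negligible.

**Tail bounds.** Write

$$p(dz)=e^{\Lambda(v)-vz}q_v(dz).$$

Here $q_v$ is the law of a Poisson sum $X_v$ with jump intensity $te^{vz}f(z)1_{z\le R}$. Its mean is $\Lambda'(v)$ and its variance is $\Lambda''(v)$. The normalized jump density is at most $C$, so the density of $q_v$ is at most $C$.

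For $v>0$, let $\ell$ be taken at $y(v)$. Then $\ell\le R$ by Eq. (9). Lemma 2(b) gives $N\asymp t\ell$ and $M\asymp\ell^2$, and the jump density is at most $C/\ell$, which forces $\Delta\asymp\ell$. Thus Lemma 1 applies to $q_v$ whenever $t\ell\to\infty$.

Define

$$I_\vartheta(s)=\max_{0\le\theta\le\vartheta}\left(\theta s-\tfrac12\theta^2\bar\sigma^2\right),\qquad\text{so that}\qquad I_\vartheta'(s)=\min(s/\bar\sigma^2,\vartheta).$$

Let $\xi=X_v-\bar x$, where $\bar x$ differs negligibly from $\Lambda'(v)$. A further tilt within $[0,v_+]$ gives, for $s\ge0$,

$$\operatorname{Prob}(\xi<-s)\le Ce^{-I_v(s)},\qquad \operatorname{Prob}(\xi>s)+q_v(\bar x+s)\le Ce^{-I_{v_+-v}(s)}. \tag{13}$$

If $|W'|\le C$ on $[s_0,\infty)$, summation over unit intervals then gives

$$\left\langle e^{W(-\xi)};\ \xi<-s_0\right\rangle\le C\int_{s_0}^\infty e^{W(s)-I_v(s)}ds. \tag{14}$$

### 4.3 The Two Roots

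Write $x=Y+tm_1(U)+rY$, and let $\gamma\le1/50$. When $Y=y_c$ we have $r=(x-x_c)/y_c$. When $Y=\sqrt x$ we have $r\to\infty$.

For $y\ge3Y/4$ we have $u(y)\le U(1+\epsilon)$. Equations (11) and (12) give

$$\beta\epsilon y^{-1-\epsilon}\bar\sigma^2\le(1+o(1))\tfrac\beta2(Y/y)^{1+\epsilon}\le0.9. \tag{15}$$

So $y+\Lambda'(u(y))$ has slope between $0.1$ and $1$ in this range. It follows that $y_1$ exists for $r\ge-\gamma$, and that

$$|y_1/Y-1|\le11\gamma\ \text{ if }|r|\le\gamma,\qquad y_1/Y\ge1+\gamma/2\ \text{ if }r\ge\gamma. \tag{16}$$

Now let $r\le\gamma$, so that $Y=y_c$. Equations (11) and (12) give

$$\Lambda'(U+2\epsilon Y^{-\epsilon}\rho)=\Lambda'(U)+(\rho+o(1))Y,\qquad0\le\rho\le2.$$

Hence $u_0$ exists in $(0,v_+)$, and

$$u_0Y^\epsilon=1+\epsilon+2\epsilon r+o(\epsilon)\ \text{ if }|r|\le\gamma,\qquad u_0Y^\epsilon\le1+\epsilon-\gamma\epsilon\ \text{ if }r\le-\gamma. \tag{17}$$

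Below we use only Eqs. (16), (17), and the fact that the roots solve their equations with $\Lambda'$ in place of $tm_1$, up to a negligible error.

### 4.4 The Laplace Term

Let $r\le\gamma$. With $\ell$ taken at $y(u_0)$, we have $x\le Ct\ell^2$. Therefore $x+t\to\infty$ forces $t\ell\to\infty$, and Lemma 1 gives

$$p(x)=e^{\Lambda(u_0)-u_0x}q_{u_0}(x)\sim P_L. \tag{18}$$

Suppose further that $r\le-\gamma$. Put $\xi=X_{u_0}-x$ and $w(s)=s^\beta-u_0s$. Then

$$J(x)=tc_\beta e^{\Lambda(u_0)-u_0x}\left\langle e^{-w(-\xi)};\ \xi<-R\right\rangle .$$

Let $E=w+I_{u_0}$ and $s_1=u_0\bar\sigma^2$. For $s\le s_1$, minimizing over $s$ and using Eqs. (11), (12) and (17) gives

$$\frac{E(s)}s=s^{-\epsilon}+\frac s{2\bar\sigma^2}-u_0\ \ge\ (1+\epsilon)(2\epsilon\bar\sigma^2)^{-\epsilon/(1+\epsilon)}-u_0\ \ge\ \tfrac12\gamma\epsilon Y^{-\epsilon}.$$

Thus $E(s)\ge\frac12\gamma\delta\epsilon s^\beta$ for $R\le s\le s_1$. For $s\le R$ the same bound follows from Eq. (9). It extends to $s>s_1$, because there $E(s)=E(s_1)+s^\beta-s_1^\beta$. By Eq. (14),

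$$\frac{J(x)}{P_L}\le Ct\bar\sigma\int_R^\infty e^{-\gamma\delta\epsilon s^\beta/2}ds,$$

which is negligible. This proves the first line of Eq. (7).

### 4.5 The Dressed Big Jump

Let $r\ge-\gamma$ and $\xi=X_{u_1}-(x-y_1)$. The big jump has length $y_1-\xi$, and

$$J(x)=tf(y_1)e^{\Lambda(u_1)-u_1(x-y_1)}\left\langle e^{D(\xi)};\ \xi<y_1-R\right\rangle, \tag{19}$$

where $D(s)=y_1^\beta-u_1s-(y_1-s)^\beta\ge0$. Taylor's formula gives

$$D(s)=As^2h(s/y_1),\qquad A=\epsilon y_1^{-1-\epsilon},\qquad h(\rho)=\beta\int_0^1\frac{(1-\tau)\,d\tau}{(1-\rho\tau)^{1+\epsilon}} .$$

The function $h$ is strictly increasing, with $h(0)=\beta/2$ and $h(1)=1$. We first show that $e^{D(\xi)}$ is uniformly integrable on the event in Eq. (19).

**Positive fluctuations.** Put $\vartheta=v_+-u_1$, so that $\vartheta\ge8\epsilon U/\beta$. We have

$$I_\vartheta(s)\ge\min\left(s^2/2\bar\sigma^2,\ \vartheta s/2\right).$$

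For $0<s\le y_1$, the bound $D(s)\le Ay_1s\le\vartheta s/4$ handles the second entry. For the first, Eqs. (11) and (12) give

$$\frac{D(s)}{s^2/2\bar\sigma^2}\le(1+o(1))(Y/y_1)^{1+\epsilon}h(s/y_1).$$

If $r\ge\gamma$, Eq. (16) keeps this below a constant less than 1 for all $s\le y_1$.

If $|r|\le\gamma$ and $s\le y_1-R$, it is at most $(1+o(1))(1-11\gamma)^{-2}h(1-\delta/2)$. By continuity, the maximum of $h(1-\delta/2)$ over $\beta\in[\beta_0,1]$ is less than 1. We take $\gamma$ small enough that the product is also less than 1.

In both cases there is a constant $\nu>0$ such that, in the stated range,

$$I_\vartheta(s)\ge(1+\nu)D(s). \tag{20}$$

**Negative fluctuations.** Put $W(s)=D(-s)$ for $s\ge0$. By Eq. (15),

$$W'(s)=u_1-\beta(y_1+s)^{-\epsilon}\le\beta As\le0.9\,s/\bar\sigma^2 .$$

For $s\le y_1$ we also have $W'\le u_1/2$. Hence $W\le0.9\,I_{u_1}$ on $[0,y_1]$.

For $s\ge y_1$,

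$$I_{u_1}'(s)-W'(s)\ge\min\left(\beta As/9,\ \beta(2s)^{-\epsilon}\right)\ge c\epsilon s^{-\epsilon}.$$

Also $I_{u_1}(y_1)-W(y_1)\ge W(y_1)/9\ge c\epsilon y_1^\beta$. So $I_{u_1}-W\ge c\epsilon s^\beta$ for $s\ge y_1$. By Eq. (14), the range $\xi<-y_1$ contributes negligibly to the average in Eq. (19).

Since $D$ is monotone on each side of zero, Eq. (13) now gives, after decreasing $\nu$ if necessary,

$$\operatorname{Prob}\big(D(\xi)>d,\ -y_1\le\xi<y_1-R\big)\le Ce^{-(1+\nu)d}.$$

This is the required uniform integrability.

**The limit.** Let $\sigma_1^2=\Lambda''(u_1)$, so that $\kappa(y_1)\sim\beta A\sigma_1^2$. We have $\sigma_1^2/y_1^2=A\sigma_1^2/B(y_1)\to0$. Hence $\xi/y_1\to0$ in probability, and

$$D(\xi)=\tfrac12\kappa(y_1)(\xi/\sigma_1)^2(1+o(1))\quad\text{in probability.}$$

Pass to a subsequence with $\kappa(y_1)\to\kappa_\infty\le0.9$. If $\kappa_\infty=0$, the average in Eq. (19) tends to 1. Otherwise Lemma 2(c) gives $t\ell\to\infty$, so $\xi/\sigma_1$ is asymptotically standard normal by Lemma 1. The average then tends to $(1-\kappa_\infty)^{-1/2}$. In either case

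$$J(x)\sim P_J. \tag{21}$$

Equations (10), (18) and (21) prove the second line of Eq. (7).

For $r\ge\gamma$, apply the density bound in Eq. (13) at $s=y_1$. Using Eq. (20) and $D(y_1)=B(y_1)$, we get

$$p(x)\le Ce^{\Lambda(u_1)-u_1x-(1+\nu)B(y_1)}\le Ce^{-\nu B(y_1)}P_J .$$

This proves the third line and completes the proof of Theorem 1. ∎

## 5 The Transition

### 5.1 Coexistence

**Theorem 2.** *Let $\beta<1$ and $t/\epsilon\to\infty$. There is a point $x_*=x_c+o(y_c)$ with the following property. Fix $\zeta\in\mathbb R$ and condition the walk to end at*

$$x=x_*+\zeta\,y_c^\epsilon/(2\epsilon).$$

*Then the probability that some jump exceeds $y_c/2$ tends to $1/(1+e^{-\zeta})$. On that event, the length of the jump divided by $y_c$ tends to 1 in probability.*

*Proof.* Lemma 2(c) gives $B(y_c)\to\infty$, so $Y=y_c$. In this proof, let $u_0$ and $y_1$ solve their equations exactly with $\Lambda'$ in place of $tm_1$. As noted in Sec. 4.3, the estimates above still hold. Define

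$$F(x)=[u_0x-\Lambda(u_0)]-[y_1^\beta+u_1(x-y_1)-\Lambda(u_1)].$$

Differentiation gives $F'=u_0-u_1$. For $r\to0$, Eq. (17) and the slope bound from Eq. (15) give $y_1\sim Y$ and $F'\sim2\epsilon Y^{-\epsilon}=2B/Y$. Equations (18) and (21) give

$$J/p\sim\Pi e^{F},\qquad \Pi=tc_\beta\sqrt{2\pi\sigma^2/(1-\beta/2)},\qquad |\ln\Pi|\le C\ln B.$$

At $x=Y+\Lambda'(U)=x_c+o(1)$ we have $y_1=Y$. By Eqs. (11) and (12),

$$F=-B+(1+o(1))\,Y^2/(2\sigma^2)=o(B).$$

So $F+\ln\Pi$ has a zero $x_*=x_c+o(Y)$, and $J/p\to e^\zeta$ at the stated point. Finally, uniform integrability implies that $\xi/y_1\to0$ also under the weight in Eq. (19). Thus the big jump has length $y_c(1+o(1))$. ∎

The transition is therefore first order. A jump of length $y_c$ appears within a window of width of order $y_c/B(y_c)\ll y_c$.

### 5.2 The Critical Line

**Theorem 3.** *Put $\omega=(t/\epsilon)^{-\epsilon/(1+\epsilon)}$. As $\beta\uparrow1$, uniformly in $t\ge t_0$,*

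$$x_c\sim\frac{2t\omega}{(1-\omega^2)^2},\qquad \frac{y_c}{x_c}\sim2\epsilon\,\frac{1+3\omega^2}{1-\omega^2}. \tag{22}$$

*In particular, if $\epsilon\ln t\to0$, then*

$$x_c\sim\frac{t}{2\epsilon^2\ln^2(t/\epsilon)},\qquad\frac{y_c}{x_c}\sim\frac4{\ln(t/\epsilon)}. \tag{23}$$

*Proof.* First consider any $y$ with $B(y)\to\infty$ as $\epsilon\to0$. Put $L=\ln(y/\ell)$, which tends to infinity, and $\omega_y=e^{-\epsilon L}$. The equation $w(\ell)=1$ reads $\ell^{-\beta}=1-\beta\omega_y$. Since $\epsilon\ll1-\omega_y$, it follows that

$$\ell^\epsilon\to1,\qquad \ell\sim\frac1{1-\omega_y},\qquad u(y)\sim\omega_y,\qquad \epsilon\ell\asymp\epsilon+\frac1L\to0.$$

Hence $w(\ell\rho)=\rho[1+\ell^\beta(\rho^{-\epsilon}-1)]\to\rho$. Lemma 2(a) and dominated convergence give

$$m_k(u(y))=\frac{k!}2\left[\frac{1+o(1)}{(1-\omega_y)^{k+1}}+(-1)^k\frac{1+o(1)}{(1+\omega_y)^{k+1}}\right]. \tag{24}$$

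Now take $y=y_c$, for which $B(y_c)\to\infty$ by Lemma 2(c). Equation (11) gives $y_c^{1+\epsilon}\asymp\epsilon t\ell^3$, so

$$(1+\epsilon)L=\ln(t/\epsilon)+2\ln(\epsilon\ell)+O(1).$$

Since $|\ln(\epsilon\ell)|\le\min\{\ln L,\ln(1/\epsilon)\}+O(1)$, we obtain $\epsilon L+\ln\omega=o(\min\{1,\epsilon L\})$. Thus $\omega_y\sim\omega$ and $1-\omega_y\sim1-\omega$. Equation (24) becomes

$$m_2(U)\sim\frac{2+6\omega^2}{(1-\omega^2)^3},\qquad m_1(U)\sim\frac{2\omega}{(1-\omega^2)^2}.$$

The second relation needs a separate argument when $\omega\to0$, because the two terms in Eq. (24) then cancel. In that case $\Lambda''(0)\sim\Lambda''(U)\sim2t$. The monotonicity used for Eq. (12) gives $\Lambda''\sim2t$ throughout $[0,U]$. Integrating, and using $U\ge B^{-C}$, gives $m_1(U)\sim2U$, as required.

Finally, $y_c=2\epsilon y_c^{-\epsilon}tm_2(U)$. So $y_c/[tm_1(U)]$ is asymptotic to the second expression in Eq. (22), which is $O(\epsilon\ell)\to0$. Hence $x_c\sim tm_1(U)$. ∎

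Equation (23) shows that the saddle point mechanism persists far into the region where the moment generating function does not exist. When it ends, the big jump initially carries only a logarithmically small share of the displacement.

For comparison, take $\beta$ fixed and $t\to\infty$. Equations (6) and (11) then give $y_c\sim(2\epsilon t\langle z^2\rangle)^{1/(2-\beta)}$ and $x_c\sim y_c(2-\beta)/(2\epsilon)$. This is Nagaev's threshold [12,15].

### 5.3 Slow Convergence of the BJP

**Theorem 4.** *Fix $t$. Let $x\to\infty$ with $(1-\beta)\ln x\to S\in[-\infty,\infty]$. Then*

$$\frac{P(x,t)}{tf(x)}\to\begin{cases}\exp\!\left[\dfrac{t}{e^{2S}-1}\right], & S>0,\\[6pt] \infty, & S\le0.\end{cases} \tag{25}$$

*Thus the BJP formula $P\sim tf(x)$ holds if and only if $(1-\beta)\ln x\to+\infty$.*

*Proof.* Let $S>0$, so that $1/\epsilon=O(\ln x)$. The bound $|m_k|\le C\epsilon^{-C}$ shows that $y_c$, $x_c$ and $x-y_1$ are at most powers of $\ln x$. Hence $P\sim P_J$, $\kappa(y_1)\to0$, and $D(y_1-x)\le A(x-y_1)^2\to0$. Equation (5) reduces to

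$$P\sim tf(x)\,e^{t[m_0(u_1)-1]},\qquad u_1\to e^{-S}.$$

If $\epsilon\to0$, Eq. (24) gives $m_0(u_1)\to1/(1-e^{-2S})$. If $\epsilon$ stays away from zero, then $S=\infty$, and $m_0(u_1)\to1$ by Eq. (9) and dominated convergence.

Let $S\le0$. For each fixed $z>0$,

$$\liminf\,[x^\beta-(x-z)^\beta-z^\beta]\ge0.$$

For $\beta\ge1$ this is superadditivity. For $\beta<1$ we have $\epsilon\ln x\to0$, and the bracket tends to zero. Fatou's lemma gives $f*f(x)/f(x)\to\infty$, so the two-jump term of Eq. (2) proves the claim. ∎

The idea that each small jump multiplies the BJP by a common factor appears in the series of [17]. Equation (25) evaluates the total factor on the scale where it differs from 1.

## 6 General Waiting Times

We now assume only that $\psi(\tau)\sim C_0\tau^{\mu-1}$ as $\tau\to0$, with $C_0,\mu>0$. Fix $t$, and put

$$b=C_0\Gamma(\mu)t^\mu,\qquad n_x=\left(\frac{bx}{2\mu^\mu}\right)^{1/(\mu+1)} .$$

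**Theorem 5.** *Let $x\to\infty$ with $(1-\beta)\,x\ln n_x/n_x\to\lambda\in\mathbb R$. Then*

$$\frac1{n_x}\ln\frac{P(x,t)}{f(x)}\to\Phi(\lambda)=\begin{cases}\mu+1-\lambda, & \lambda\le1,\\ \mu\lambda^{-1/\mu}, & \lambda\ge1.\end{cases} \tag{26}$$

*Proof.* We first show that

$$Q_t(n)=e^{o(n)}\,b^n/\Gamma(\mu n+1). \tag{27}$$

For analytic $\psi$, a sharper form is in [4,8]. The upper bound follows from $Q_t(n)\le e^{st}\hat\psi(s)^n$ at $s=\mu n/t$, since the Laplace transform satisfies $\hat\psi(s)\sim C_0\Gamma(\mu)s^{-\mu}$.

For the lower bound, fix a small $d>0$. Require that the first $n$ waiting times are each below $d$, that their sum lies in $(t-d,t]$, and that the next waiting time exceeds $d$. The weight $\prod_iC_0\tau_i^{\mu-1}$ on the simplex $\sum_i\tau_i\le t$ has total mass $b^n/\Gamma(\mu n+1)$. Under this weight, normalized to a Dirichlet law, the first two requirements have probability tending to 1. Letting $d\to0$ after $n\to\infty$ proves Eq. (27).

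In the rest of the proof, $\ell=x/n_x$. Note that $\epsilon=O(1/(\ell\ln x))$.

**Upper bound.** Fix $\theta>\max(0,-\lambda)$ and put $u=x^{-\epsilon}-\theta/\ell$. Uniformly for $1\le z=\ell\rho\le2x$,

$$z^\beta-uz=\rho\left[\theta+\lambda\left(1-\frac{\ln\rho}{\ln n_x}\right)+o(1)\right].$$

The bracket is bounded. For $\rho\ge1$ it is at least $\min(\theta,\theta+\lambda)-o(1)$. Hence $e^{uz}f(z)\le C$ for $z\le2x$, and dominated convergence gives

$$m:=\int_{-\infty}^{2x}e^{uz}f(z)\,dz\sim\frac{\ell}{2(\theta+\lambda)} .$$

Trajectories with a jump above $2x$ contribute at most $\langle n\rangle f(2x)$. The others contribute at most $Ce^{-ux}\sum_nQ_t(n)m^n$. By Eq. (27) and the Mittag-Leffler asymptotics $\ln\sum_n\varrho^n/\Gamma(\mu n+1)\sim\varrho^{1/\mu}$, the logarithm of this sum is at most $(1+o(1))(bm)^{1/\mu}$.

Since $b\ell/2=\mu^\mu n_x^\mu$ and $ux=x^\beta-\theta n_x$, the upper limit in Eq. (26) is at most

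$$\theta+\mu(\theta+\lambda)^{-1/\mu}.$$

The infimum over the allowed $\theta$ is $\Phi(\lambda)$.

**Lower bound.** Fix $0<\rho<1$ and put $n=\lfloor\rho^{1/(\mu+1)}n_x\rfloor$. Keep only trajectories with $n+1$ jumps whose first $n$ jumps are positive and sum to at most $\rho x$. This simplex has volume $(\rho x)^n/n!$. Under its uniform law,

$$\langle z_1^k\rangle=(\rho x)^k\,\frac{\Gamma(1+k)\,n!}{\Gamma(n+1+k)},\qquad\text{so}\qquad\langle z_1^\beta\rangle=\langle z_1\rangle\,\ell^{-\epsilon}e^{O(\epsilon)}.$$

The last jump lies in $[(1-\rho)x,x]$, so $z_{n+1}^\beta=z_{n+1}x^{-\epsilon}e^{O(\epsilon)}$. Since $n\langle z_1\rangle\sim\rho x$ and $\epsilon x=o(n_x)$,

$$\Big\langle\sum_{i=1}^{n+1}z_i^\beta\Big\rangle=x^\beta+(\lambda\rho+o(1))\,n_x .$$

Jensen's inequality, Eq. (27) and Stirling's formula now give

$$\ln\frac{P(x,t)}{f(x)}\ge\ln\frac{Q_t(n+1)\,(c_\beta\rho x)^n}{n!}-(\lambda\rho+o(1))n_x=\left[(\mu+1)\rho^{1/(\mu+1)}-\lambda\rho+o(1)\right]n_x .$$

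The supremum of the bracket over $\rho$ is $\Phi(\lambda)$. ∎

The function $\Phi$ is singular at $\lambda=1$. Beyond this point, the trajectories that attain the lower bound put a fraction $1-\lambda^{-(\mu+1)/\mu}$ of the displacement into one jump. The transition therefore occurs at

$$1-\beta\asymp x^{-\mu/(\mu+1)}/\ln x,$$

with an exponent fixed by the short waiting times.

For exponential waiting times, $\lambda=1$ reproduces $x_c$ in Eq. (23). The transition looks continuous on the scale of Eq. (26) because the discontinuity $y_c/x_c$ vanishes logarithmically.

## 7 Discussion

At a large distance $x$, a finite time $t$ and with exponential waiting times, lowering $\beta$ through 1 takes the propagator through four regimes.

| Range of $\beta$ | Description |
|---|---|
| $\beta-1\gg\sqrt{t/x}$ | Saddle point with narrowly peaked jumps, the setting of the Lambert form [5] |
| Below this, down to $1-\beta\sim\sqrt{2t/x}/\ln x$ | Saddle point with broadly distributed jumps, Eq. (4) |
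| Beyond this, while $(1-\beta)\ln x$ is bounded | One big jump dressed by small jumps, Eq. (5) |
| $(1-\beta)\ln x\gg1$ | The bare BJP, $P\sim tf(x)$ |

Theorem 1 describes all four, and their boundaries, with vanishing relative error.

The two sides of $\beta=1$ converge at very different rates. The Lambert form needs distances that grow as $(\beta-1)^{-2}$, while the BJP needs distances exponentially large in $1/(1-\beta)$. In particular, a Laplace-like tail seen over a finite range does not show that the jump density decays faster than exponentially.

### 7.1 Open Questions

We have not obtained a rate for the error in Eq. (7). The simplified form in Eq. (23) involves logarithmic approximations, so Eq. (6) should be preferable at moderate parameter values. Its accuracy there remains to be tested numerically.

For non-exponential waiting times, Theorem 5 determines only the logarithm of the propagator. A counterpart of Eq. (7) would require uniform control of the prefactor of $Q_t(n)$.

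It also remains to extend the critical line to higher dimensions, and to other families of jump densities that pass through the exponential law.
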